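\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fK}{\mathfrak K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\T}{\mathsf T}
\newcommand{\ot}{\otimes}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\To}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\take}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
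\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\newcommand\arXiv[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title[Orbit closures and quantum Lefschetz]{Virtual cycles, orbit closures and quantum Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh showed that the torus and cosection localisations of the virtual cycle of a $(-1)$-shifted cotangent bundle $N$ differ by a reduced cycle on $\PP(N)$. We give a short proof which does not compactify $N$. Excision reduces the statement to the closure of a single $\C^*$-orbit, an affine line on which the two localisations are $1-k$ and $-k$ for an integer $k$.

The proof works for any weight one cosection which is surjective off the zero section of the cone. In particular it gives Oh's formula for the difference between the quintic and twisted quasimap cycles.
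\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}
Let $M$ be a quasi-smooth derived scheme whose obstruction theory $\EE_M$ is a two-term complex of vector bundles.\footnote{This is also assumed in \cite{Oh}, and is automatic when $M$ is quasi-projective. We will not need $M$ to be compact.} Its $(-1)$-shifted cotangent bundle has underlying scheme $N=\Spec\Sym h^1(\EE_M^\vee)$ and carries a symmetric obstruction theory $\EE_N$. The torus $\T:=\C^*$ scales the fibres of $N\to M$, and the Euler vector field gives a cosection $\sigma$. Write $\ft$ for the weight $1$ representation of $\T$ and $t$ for its first Chern class. Jiang-Thomas \cite{JT} used $\T$ and $\sigma$ to localise $[N]^{\vir}$ to $M$ in two ways,
\begin{equation}\label{virs}
[N]^{\vir}_{\T}\ :=\ \left\{\frac{[M]^{\vir}}{e_{\T}(\EE_M[-1]\ot\ft)}\right\}_{t=0}\quad\text{and}\quad [N]^{\vir}_{\sigma}\ \in\ A_0(M),
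\end{equation}
and found that the answers can be different.

Away from $M$, the obstruction sheaf and the cosection descend to $\PP(N)=(N\take M)/\T$. This space has virtual dimension $-1$ and the cosection is surjective on it, so it has a reduced cycle $[\PP(N)]^{\red}$ of dimension zero (Definition \ref{def:red}). Let $p:\PP(N)\to M$ be the projection. The purpose of this note is to give a simpler proof of the following result and of its general form, Theorem \ref{general}.

\begin{Main}[{\cite[Theorem 1]{Oh}}]\label{main1}
The cycles \eqref{virs} satisfy
$$
[N]^{\vir}_{\T}\ -\ [N]^{\vir}_{\sigma}\ =\ p_*[\PP(N)]^{\red}\ \in\ A_0(M).
$$
\end{Main}

Here is the idea. Suppose first that $N$ is a line with coordinate $z$, with an obstruction line bundle and the cosection $z^k$ of weight one. Cosection localisation gives $-k$. The obstruction bundle must have weight $1-k$, so torus localisation gives $1-k$. The difference is $1$, whatever $k$ is. In general $[\PP(N)]^{\red}$ is a combination of points of $\PP(N)$, that is, of lines in $N$. By excision the intrinsic normal cone of $N$ is equivalent to the same combination of these one-dimensional models, plus a class lying over $M$. On that last class the two localisations agree.

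\smallskip
The general form has an application to quantum Lefschetz. Let $X\subset\PP^4$ be a smooth quintic and $\iota:Q^\varepsilon_g(X,d)\into Q^\varepsilon_g(\PP^4,d)$ the inclusion of the spaces of unpointed $\varepsilon$-stable quasimaps of genus $g$ and degree $d$ \cite{CKM}. Stable maps are the case $\varepsilon>2$. Let $\pi$ be the projection from the universal curve and $f$ the universal quasimap.

\begin{Main}[{\cite[Theorem 2]{Oh}}]\label{main2}
Let $N$ be the space of $\varepsilon$-stable quasimaps to $\PP^4$ with $p$-fields, equipped with the Chang-Li cosection.\footnote{Only one summand of this cosection is kept in \cite{Oh}. Remark \ref{summand} explains why we keep both, and why this does not change the reduced cycle when both versions are defined.} Then in $A_0\big(Q^\varepsilon_g(\PP^4,d)\big)$,
\begin{align*}
\big\{e_{\T}\big(R\pi_*f^*\cO(5)\ot\ft^{-1}\big)\cap[Q^\varepsilon_g(\PP^4,d)]^{\vir}\big\}_{t=0}&-\iota_*[Q^\varepsilon_g(X,d)]^{\vir}\\
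&=\ (-1)^{5d+1-g}\,p_*[\PP(N)]^{\red}.
\end{align*}
\end{Main}

\begin{Rmk}
The proof in \cite{Oh} takes place on the completion $\PP(N\oplus\cO_M)$. It extends the obstruction theory and the cosection there, and shows that the divisor at infinity contributes nothing to torus localisation. It then splits the virtual cycle of the completion on the blowup along $M$. Related splittings into an interior and a boundary term were obtained on logarithmic compactifications by Chen-Janda-Ruan \cite{CJR}, and in derived logarithmic geometry by Janda-Li \cite{JL}.

We need no completion, extension or blowup. Theorem \ref{general} uses only the standard results stated in Appendix \ref{app}, and none of the results of \cite{Oh}. The definition of the reduced cycle is Oh's, and Lemma \ref{open} is the counterpart of the comparison of normal cones which ends his proof. Moving a class to the fixed locus by excision is familiar from the localisation theorem for equivariant Chow groups \cite{EG}. The point here is to do this inside the kernel of the cosection, where one decomposition computes both localisations.
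\end{Rmk}

\subsection*{Notation}
We work over $\C$. Schemes and Deligne-Mumford stacks are separated and of finite type. Chow groups have rational coefficients, as in \cite{GP, KL}, and $A^{\T}_j(Y):=A_{j-1}([Y/\T])$. When $\T$ acts trivially, $A^{\T}_*(Y)=A_*(Y)[t]$ and forgetting the action sets $t=0$. For a $\C$-point $x$ of a Deligne-Mumford stack we put $[x]:=x_*[\Spec\C]$. These classes span $A_0$. The rank of a bundle stack $[E_1/E_0]$ is $\operatorname{rank}E_1-\operatorname{rank}E_0$.

\tableofcontents

\section{Shifted cotangent bundles and quasimaps with fields}\label{sect:examples}
We recall the two examples, and then list in Section \ref{sect:setup} the properties which the proof uses.

\subsection*{Shifted cotangent bundles}
Write $\EE_M=\{B^*\xrightarrow{\,\delta\,}A^*\}$, so that $N$ is the kernel of $\delta$ in the total space of $B^*$. The obstruction theory $\EE_N$ is the restriction of the cotangent complex of the shifted cotangent bundle \cite{JT}. So it is equivariant, and the projection to $M$ gives an exact triangle
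\begin{equation}\label{triJT}
\EE_M|_N\ \To\ \EE_N\ \To\ \EE_M^\vee[1]|_N\ot\ft^{-1}
\end{equation}
mapping to the triangle of cotangent complexes. The symmetry of $\EE_N$ has weight one: it identifies $h^1(\EE_N^\vee)$ with $\Omega_N\ot\ft$. Contraction with the Euler vector field is the cosection
\begin{equation}\label{sigmaJT}
\sigma\ :\ \Omega_N\ot\ft\ \To\ \cO_N\ot\ft.
\end{equation}

\subsection*{Quasimaps with fields}
Let $M:=Q^\varepsilon_g(\PP^4,d)$. Its points are triples $(C,L,u)$ with $u\in\Gamma(C,L^{\oplus5})$, and $f^*\cO(1)$ means the universal line bundle $L$. The space $N$ parametrises in addition a field $\varphi\in\Gamma(C,L^{-5}\ot\omega_C)$ \cite{CL12, CL20}. The complex $R\pi_*L^5$ has a resolution $\{A\to B\}$ by vector bundles \cite[Section 3]{KO}, and Serre duality gives $N=\ker(B^*\to A^*)$.

Over the smooth stack $S$ of pairs $(C,L)$, the obstruction theory of $N$ is the direct sum of $\EE_{M/S}|_N$ and $R\pi_*L^5[1]|_N\ot\ft^{-1}$. The associated absolute obstruction theories therefore sit in a triangle
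\begin{equation}\label{triQ}
\EE_M|_N\ \To\ \EE_N\ \To\ R\pi_*L^5[1]|_N\ot\ft^{-1}
\end{equation}
mapping to that of cotangent complexes. Both $\EE_M$ and $R\pi_*L^5$ have rank $5d+1-g$, so $\EE_N$ has rank zero.

Let $s$ be the equation of $X$. The Chang-Li cosection sends a relative obstruction $(\dot u,\dot\varphi)\in H^1(L^{\oplus5})\oplus H^1(L^{-5}\ot\omega_C)$ to
\begin{equation}\label{sigmaQ}
\sigma(\dot u,\dot\varphi)\ =\ \varphi\sum_j\partial_js(u)\,\dot u_j\ +\ s(u)\,\dot\varphi\ \in\ H^1(C,\omega_C)=\C.
\end{equation}
It factors through $h^1(\EE_N^\vee)$, see \cite{CL12} and \cite[Section 3]{CL20}. Being linear in $(\varphi,\dot\varphi)$, it is equivariant as a map to $\cO_N\ot\ft$. Like \cite{Oh}, we will use the comparison theorem \cite[Theorem 1.2]{KO}, \cite{CL20, CJW}, which gives\footnote{The relative and absolute obstruction theories define the same localised cycle \cite[Appendix B]{CJW}.}
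\begin{equation}\label{pfield}
[N]^{\vir}_\sigma\ =\ (-1)^{5d+1-g}\,\iota_*[Q^\varepsilon_g(X,d)]^{\vir}\ \in\ A_0(M).
\end{equation}

\subsection{Set-up}\label{sect:setup}
Let $M$ be a Deligne-Mumford stack with a perfect obstruction theory $\EE_M$. Given a map $\delta:B^*\to A^*$ of vector bundles on $M$, put
$$
N\ :=\ \Spec\Sym(\coker\delta^*)\ \subset\ B^*.
$$
Let $\T$ scale the fibres with weight $1$. Its fixed locus is the zero section $i:M\into N$, whose complement we call $U$. We suppose given
\begin{enumerate}
\item[(a)] an equivariant perfect obstruction theory $\EE_N\to\LL_N$ of rank zero, and an equivariant exact triangle
$$
\EE_M|_N\ \To\ \EE_N\ \To\ \EE_{N/M}:=\{A\xrightarrow{\,\delta^*}B\}|_N\ot\ft^{-1}
$$
mapping to the triangle of cotangent complexes;
\item[(b)] an equivariant cosection $\sigma:h^1(\EE_N^\vee)\to\cO_N\ot\ft$, surjective over $U$.
\end{enumerate}
This includes the set-up of \cite[Section 1.1]{Oh}, once the obstruction theories there are made absolute. We do not ask $\sigma$ to have the special form assumed there.

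On $M$ the outer terms of the triangle have weights $0$ and $-1$. So the fixed part of $\EE_N|_M$ is the obstruction theory $\EE_M$, and the virtual normal bundle is $\EE_{N/M}^\vee|_M$. We define\footnote{The class in braces has dimension zero, so its coefficient of $t^j$ lies in $A_j(M)$. Thus no negative powers of $t$ occur.}
$$
[N]^{\vir}_{\T}\ :=\ \left\{\frac{[M]^{\vir}}{e_{\T}\big(\EE^\vee_{N/M}|_M\big)}\right\}_{t=0}\ \in\ A_0(M).
$$

Let $\fE:=h^1/h^0(\EE_N^\vee)$. This bundle stack of rank $0$ contains the intrinsic normal cone $\fC_N$, which is $\T$-invariant and of pure dimension $0$ \cite{BF}. We view $\sigma$ as a map $\fE\to\cO_N\ot\ft$ and set
$$
\fF\ :=\ \ker(\sigma|_U)\ \subset\ \fE|_U,\qquad \fK\ :=\ \fE|_M\cup\fF\ \subset\ \fE.
$$
Then $\fK$ is closed in $\fE$, and its open part $\fF$ is a bundle stack of rank $-1$ over $U$. By Kiem-Li's cone reduction, $[\fC_N]$ is a class in $A_0^{\T}(\fK)$. Forgetting the action and applying their localised Gysin map defines
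$$
[N]^{\vir}_\sigma\ :=\ 0^!_\sigma[\fC_N]\ \in\ A_0(M).
$$

\section{The reduced cycle}
Let $D:=\PP(N)=[U/\T]$, with quotient map $q:U\to D$ and projection $p:D\to M$. Equivariant complexes on $U$ are the same as complexes on $D$, and $\cO_U\ot\ft$ corresponds to $\cO_D(1)$. Following \cite{Oh}, define $\EE_D\to\LL_D$ by the map of exact triangles
$$
\begin{array}{ccccc}
q^*\EE_D&\To&\EE_N|_U&\To&\Omega_q\\
\downarrow&&\downarrow&&\|\\
q^*\LL_D&\To&\LL_U&\To&\Omega_q.
\end{array}
$$

Working \'etale locally, we may take $D$ affine and $U=D\times\T$. Since $U$ is affine and $h^0(\EE_N|_U)=\Omega_U$, the form $dz/z$ on $\T$ defines a map $\Omega_q\to\EE_N|_U$. It splits the two rows compatibly. Hence, locally,
\begin{equation}\label{product}
\big(\EE_N|_U\to\LL_U\big)\ \cong\ q^*\big(\EE_D\to\LL_D\big)\ \oplus\ \mathrm{id}_{\Omega_q}.
\end{equation}
It follows that $\EE_D$ is a perfect obstruction theory of rank $-1$, and that the natural map $h^1(\EE_N^\vee)|_U\to q^*h^1(\EE_D^\vee)$ is an isomorphism. So $\sigma|_U$ descends to a surjection
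$$
\sigma_D\ :\ \fE_D:=h^1/h^0(\EE_D^\vee)\ \To\ \cO_D(1).
$$
Its kernel $\fF_D$ is a bundle stack of rank $0$, which supports $[\fC_D]$ by cone reduction.

\begin{Def}\label{def:red}
$[\PP(N)]^{\red}\ :=\ 0^!_{\fF_D}[\fC_D]\ \in\ A_0(D)$.
\end{Def}

This is the class of \cite[Definition 3.1]{Oh}. Indeed, both $\sigma$ and the cosection on $D$ are defined there by pairing with the tautological vector of $B^*$, so the second is the descent of the first.

Let $\rho:[\fF/\T]\to D$ be the projection, a bundle stack of rank $-1$.

\begin{Lemma}\label{open}
The restriction of $[\fC_N]$ to $\fF$ is $\rho^*[\PP(N)]^{\red}\in A_0^{\T}(\fF)$.
\end{Lemma}
\begin{proof}
The map $q^*\EE_D\to\EE_N|_U$ induces a morphism $\psi:[\fE|_U/\T]\to\fE_D$ over $D$, with $\psi^{-1}(\fF_D)=[\fF/\T]$. By \eqref{product} it is locally the projection $\fE_D\times B\mathbb G_a\to\fE_D$, so it is smooth. If $D\subset Y$ is a local embedding in a smooth scheme, the normal cone of $D\times\T\subset Y\times\T$ is $C_{D/Y}\times\T$. Thus $[\fC_U/\T]$ is locally $\fC_D\times B\mathbb G_a$, which means that it equals $\psi^{-1}(\fC_D)$.

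By definition, $[\fC_D]\in A_0(\fF_D)$ is the flat pullback of $[\PP(N)]^{\red}$. Pulling back further along $\psi:[\fF/\T]\to\fF_D$ gives the claim.
\end{proof}

\section{Orbit closures}
Let $x$ be a $\C$-point of $D$. Choose a point $v$ of $U$ above it, and consider the finite equivariant map
$$
\ell\ :\ \Ao\ \To\ N,\qquad z\ \longmapsto\ zv.
$$
It takes the origin $o$ to $p(x)\in M$ and all other points into $U$. By (b), the image of $\ell^*\sigma$ is therefore the line bundle
$$
\cL\ :=\ \cO_{\Ao}(-k_x\,o)\ot\ft\ \subset\ \cO_{\Ao}\ot\ft
$$
for some integer $k_x\geq0$. The kernel $\fF_x$ of $\ell^*\fE\to\cL$ is a bundle stack of rank $-1$ over $\Ao$, with a finite equivariant map to $\fK$. Let
$$
c_x\ \in\ A_0^{\T}(\fK)
$$
be the pushforward of its fundamental class.

\begin{Lemma}\label{line}
We have
\begin{enumerate}
\item[(i)] $c_x|_{\fF}=\rho^*[x]$ in $A_0^{\T}(\fF)$,
\item[(ii)] $0^!_\sigma\,c_x=-k_x\,p_*[x]$ in $A_0(M)$,
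\item[(iii)] $0^!_{\fE}\,c_x=(1-k_x)\,i_*p_*[x]$ in $A_0^{\T}(N)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The punctured line $\Ao\take o$ is the fibre of $q$ over $x$, and on it $\fF_x$ is the pullback of $\fF$. Dividing by $\T$ we obtain the fibre of $\rho$ over $x$. This proves (i).

Part (ii) is Kiem-Li's definition \eqref{KL2}, applied to $\ell$ and the divisor $k_x\,o$.

For (iii), note that $\fF_x\subset\ell^*\fE$ is the zero divisor of an invariant section of the pullback of $\cL$. Hence
$$
0^!_{\fE}\,c_x\ =\ \ell_*\,0^!_{\ell^*\fE}[\fF_x]\ =\ \ell_*\big(c_1^{\T}(\cL)\cap[\Ao]\big).
$$
The coordinate $z$ is an invariant section of $\cO_{\Ao}\ot\ft$ with divisor $o$. So $c_1^{\T}(\cL)\cap[\Ao]=(1-k_x)[o]$, and $\ell_*[o]=i_*p_*[x]$.
\end{proof}

We can now prove the general comparison, which contains \cite[Theorem 3.2]{Oh}.

\begin{Thm}\label{general}
In the set-up of Section \ref{sect:setup},
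$$
[N]^{\vir}_{\T}\ -\ [N]^{\vir}_{\sigma}\ =\ p_*[\PP(N)]^{\red}\ \in\ A_0(M).
$$
\end{Thm}
\begin{proof}
Write $[\PP(N)]^{\red}=\sum n_x[x]$, a finite sum. By Lemmas \ref{open} and \ref{line}(i), the class $[\fC_N]-\sum n_xc_x$ vanishes on $\fF=\fK\take\fE|_M$. By excision it is the pushforward of some $c\in A_0^{\T}(\fE|_M)$, so
\begin{equation}\label{decomp}
[\fC_N]\ =\ c\ +\ \sum n_x\,c_x\ \in\ A_0^{\T}(\fK).
\end{equation}
Put $\alpha:=0^!_{\fE|_M}c\in A_0^{\T}(M)$. Applying $0^!_\sigma$ to \eqref{decomp}, we get from \eqref{KL1} and Lemma \ref{line}(ii)
\begin{equation}\label{cosec}
[N]^{\vir}_\sigma\ =\ \alpha|_{t=0}\ -\ \sum n_x\,k_x\,p_*[x].
\end{equation}
Applying $0^!_{\fE}$ instead, we get from Lemma \ref{line}(iii)
$$
[N]^{\vir}\ =\ i_*\Big(\alpha+\sum n_x(1-k_x)\,p_*[x]\Big)\ \in\ A_0^{\T}(N).
$$
By torus localisation \eqref{GP}, this implies
\begin{equation}\label{torus}
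[N]^{\vir}_{\T}\ =\ \alpha|_{t=0}\ +\ \sum n_x(1-k_x)\,p_*[x].
\end{equation}
Subtracting \eqref{cosec} from \eqref{torus} leaves $\sum n_x\,p_*[x]=p_*[\PP(N)]^{\red}$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}
In the two examples, condition (a) is given by \eqref{triJT} and \eqref{triQ}. We check the surjectivity required in (b).

\begin{proof}[Proof of Theorem \ref{main1}]
The Euler vector field has no zeros on the $\T$-torsor $U\to\PP(N)$. So \eqref{sigmaJT} is surjective there, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a point $(C,L,u,\varphi)$ with $\varphi\neq0$. Since $C$ is reduced and $u$ has finitely many zeros, there is a point of $C$ where neither $\varphi$ nor $u$ vanishes. As $X$ is smooth, some $\partial_js(u)$ is nonzero there too. Then $\varphi\,\partial_js(u)$ is a nonzero section of $L^{-1}\ot\omega_C$, and by Serre duality it pairs nontrivially with some $\dot u_j\in H^1(L)$. So \eqref{sigmaQ} is surjective over $U$, even on the summand $\dot\varphi=0$, and Theorem \ref{general} applies.

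By \eqref{triQ} the virtual normal bundle of $M$ is $(R\pi_*L^5\ot\ft^{-1})^\vee[-1]$. Hence
$$
[N]^{\vir}_{\T}\ =\ (-1)^{5d+1-g}\big\{e_{\T}\big(R\pi_*L^5\ot\ft^{-1}\big)\cap[M]^{\vir}\big\}_{t=0}.
$$
Substitute this and \eqref{pfield} into Theorem \ref{general}, and multiply by $(-1)^{5d+1-g}$.
\end{proof}

\begin{Rmk}\label{summand}
Write \eqref{sigmaQ} as $\sigma_1+\sigma_2$. The cosection used in \cite[Section 1]{Oh} is $\sigma_1$, which need not factor through $h^1(\EE_N^\vee)$. Indeed, a deformation $\xi\in H^1(\cO_C)$ of $L$ has relative obstruction $\pm(\xi u,-5\xi\varphi)$, and on this $\sigma_1$ takes the value $\pm5\,\xi\varphi\,s(u)$. This is nonzero for some $\xi$ whenever $\varphi\,s(u)\neq0$, for instance when $\varphi$ is nonzero on an elliptic tail contracted to a point outside $X$. This is why we use the whole of $\sigma$.

When $\sigma_1$ does factor, so does $\sigma_1+\lambda\sigma_2$ for every $\lambda\in\C$. All of these are surjective over $U$ by the proof above. Their kernels form a bundle stack over $D\times\Ao$ supporting $[\fC_D\times\Ao]$. Its Gysin image in $A_1(D\times\Ao)$ has the same restriction to $\lambda=0$ and $\lambda=1$, so $\sigma_1$ and $\sigma$ define the same reduced cycle.
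\end{Rmk}

\appendix
\section{Two localisations}\label{app}
We state the general results used above, in the notation of Section \ref{sect:setup}.

\subsubsection*{Chow groups}
We use two facts from \cite[Theorem 2.1.12, Proposition 4.3.2]{Kr}, for finite type Artin stacks with affine stabilisers. For a closed substack $Z\subset Y$, the excision sequence
$$
A_*(Z)\ \To\ A_*(Y)\ \To\ A_*(Y\take Z)\ \To\ 0
$$
is exact. Flat pullback to a bundle stack is an isomorphism. Its inverse is the Gysin map $0^!$, which therefore commutes with finite pushforward and flat pullback on the base. Applied to quotients by $\T$, these give the equivariant statements.

\subsubsection*{Graber--Pandharipande torus localisation}
The virtual localisation formula \cite{GP} reads
$$
[N]^{\vir}\ :=\ 0^!_{\fE}[\fC_N]\ =\ i_*\frac{[M]^{\vir}}{e_{\T}\big(\EE^\vee_{N/M}|_M\big)}\ \in\ A^{\T}_*(N)[t^{-1}].
$$
By \cite[Section 3]{CKL} it holds as soon as the virtual normal bundle is a two-term complex of vector bundles, as ours is.

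The map $i_*$ is injective after inverting $t$. Indeed, pushing forward further to $B^*$ and intersecting with the zero section gives multiplication by the invertible class $e_{\T}(B^*\ot\ft)$. So for $\beta\in A_0^{\T}(M)$,
\begin{equation}\label{GP}
[N]^{\vir}=i_*\beta\quad\Longrightarrow\quad[N]^{\vir}_{\T}=\beta|_{t=0}.
\end{equation}

\subsubsection*{Kiem--Li cosection localisation}
Cone reduction \cite[Proposition 4.3, Corollary 4.5]{KL} says that where a cosection is surjective, the intrinsic normal cone is supported in its kernel. The statement is local, so it also holds for cosections with values in a line bundle.

The localised Gysin map is a homomorphism $0^!_\sigma:A_*(\fK)\to A_*(M)$, constructed in \cite[Sections 2 and 3]{KL} and recalled in \cite[Section 2.1]{CKL}. We use two cases of its definition. On classes coming from $\fE|_M$ it is the ordinary Gysin map,
\begin{equation}\label{KL1}
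0^!_\sigma\,c\ =\ 0^!_{\fE|_M}\,c.
\end{equation}
Next let $\ell:Y\to N$ be a finite map from a variety, with image meeting $U$. Suppose that the image of $\ell^*\sigma$ is the ideal of a Cartier divisor $Z$. Let $\mathfrak G$ be the kernel of $\ell^*\fE\to\cO_Y(-Z)$, and $\tilde\ell:\mathfrak G\to\fK$ the natural map. Then
\begin{equation}\label{KL2}
0^!_\sigma\,\tilde\ell_*[\mathfrak G]\ =\ -(\ell|_Z)_*[Z].
\end{equation}

If the degeneracy locus of $\sigma$ is smaller than $M$, as it is for quasimaps, then $0^!_\sigma[\fC_N]$ is the pushforward of the cycle localised to that locus. For components of $\fC_N$ not lying over $M$ the two definitions are the same. For the others, this is the compatibility of the localised and ordinary Gysin maps \cite[Proposition 1.3]{KL}.

\begin{Rmk}
Kiem-Li work with cycles modulo divisors of rational functions, rather than with the groups of \cite{Kr}. The relation \eqref{decomp} can be taken in this sense too. Over the pieces of a suitable stratification of $D$, the stack $\fF_D$ is a gerbe over a vector bundle. By Noetherian induction, every cycle on $\fF_D$ is then a pullback from $D$ plus a sum of divisors of rational functions. Write $[\fC_D]$ in this way, pull the relation back to $\fF$, and take closures in $\fK$. This gives \eqref{decomp}, with all cycles and functions $\T$-invariant.
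\end{Rmk}

\end{document}
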